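# All-Loop Effective Potential of O($N$)-Symmetric Scalar QED in $4-\varepsilon$ Dimensions at Next-to-Leading Order in $1/N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimally subtracted effective potential of scalar QED with $N/2$ complex fields is computed at every loop order for the two highest powers of $N$. The result holds for arbitrary masses, in any covariant gauge, and to all orders in $\varepsilon=4-D$. In four dimensions, the $L$-loop term reduces to Clausen functions of weight at most $L$, and its value in the Higgs vacuum is given by one formula for all $L$. At the charged fixed point we obtain the large-$N$ amplitude ratio of the specific heat, which in three dimensions is $A_+/A_-=9\pi^2/68-1$.

## I. INTRODUCTION

Multiloop calculations in gauge theories with scalar fields have advanced considerably. In four dimensions, the effective potential of a general renormalizable theory is known to three loops in the Landau gauge [1] and to two loops in general gauges [2]. For scalar QED there are also three-loop results in three dimensions [3], and the renormalization group functions are known to four loops [4].

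Critical phenomena require, in addition, the positive powers of $\varepsilon$. Building on Ref. [5], Kleinert and Van den Bossche [6] gave the two-loop Landau-gauge potential for $N/2$ complex fields, with the one-loop part expanded to order $\varepsilon$. They proposed general gauges and amplitude ratios as further goals.

Near four dimensions, the charged fixed point exists only for $N\ge366$ [7]. It is therefore natural to order each loop coefficient by powers of $N$. At fixed tree-level masses, the $L$-loop potential is a polynomial of degree $L$ in $N$. Its leading coefficient has long been known [8]. Here we calculate the next one, of $N^{L-1}$, for **every** $L$, including the nonlogarithmic terms and the full dependence on $\varepsilon$ and on the gauge parameter. The result is Eq. (27). To our knowledge, these coefficients were not known for any $L\ge4$.

The unrenormalized sum of the relevant diagrams is not new. It goes back to Root [9] for the neutral theory, whose cutoff counterterms were constructed in Ref. [10]. For scalar QED it was written down by Carena and Wagner [11] and studied at high temperature there and in Ref. [12]. What we add is its minimal subtraction with two independent couplings, and the evaluation of the finite part. Extracting poles from bubble chains to all orders is an idea of Palanques-Mestre and Pascual [13]. Mariño and Reis [14] summed such chains for the ground-state energy of the two-dimensional O($N$) model. Our treatment of the three-dimensional specific heat follows that of Abe and Hikami [15] for the neutral theory.

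Section II defines the model and the diagrams. Section III separates their poles from their finite parts. Section IV gives the potential, its applications and the checks, and Section V concludes.

## II. MODEL

We use the Euclidean Lagrangian of Ref. [6],

$$
\mathcal L=|D_\mu\phi|^2+m_0^2|\phi|^2+\frac{g_0}{3!}|\phi|^4+\frac14F_{\mu\nu}^2+\frac1{2\alpha_0}(\partial_\mu A_\mu)^2 , \tag{1}
$$

with $D_\mu=\partial_\mu-ie_0A_\mu$. The background $\Phi$ is normalized as a real $N$-vector, so that $|\phi|^2\to\Phi^2/2$. The quantities held fixed at large $N$ are

$$
u=\frac{Ng}{3(4\pi)^2},\qquad a=\frac{Ne^2}{3(4\pi)^2},\qquad \rho=\frac{(4\pi)^2\mu^\varepsilon\Phi^2}{N},\qquad \tau=\frac{m^2}{u}. \tag{2}
$$

Their bare counterparts carry an index 0 and are formed from $\mu^{-\varepsilon}g_0$ and $\mu^{-\varepsilon}e_0^2$. The tree-level masses are $m_T^2=m^2+u\rho/2$, $m_L^2=m^2+3u\rho/2$ and $m_\gamma^2=3a\rho$. We choose units with $4\pi e^{-\gamma_E}\mu^2=1$ and write, with $t=p^2$,

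$$
\int_p\equiv(4\pi)^2\mu^\varepsilon\!\int\!\frac{d^Dp}{(2\pi)^D}=\frac{e^{\gamma_E\varepsilon/2}}{\Gamma(D/2)}\int_0^\infty dt\;t^{1-\varepsilon/2}. \tag{3}
$$

Replace the scalar potential by $\chi|\phi|^2-3(\chi-m_0^2)^2/2g_0$, with an auxiliary field $\chi$, and add a constant source $H$. Integrating over $\phi$ then produces

$$
\frac N2\,{\rm Tr}\ln(-D_\mu^2+\chi)-\frac12H(-D_\mu^2+\chi)^{-1}H .
$$

The action is now of order $N$. Its saddle point is $A_\mu=0$, $\chi=s$, with $\Phi=H/s$.

Let $B(t)$ be the scalar bubble with two lines of squared mass $s$. Charge conjugation forbids mixing between $A_\mu$ and $\sigma=-i(\chi-s)$. The quadratic fluctuation kernels are

$$
\begin{aligned}
\sigma:&\quad \frac3{g_0}+\frac N2B(t)+\frac{\Phi^2}{t+s},\\
\text{transverse }A_\mu:&\quad t+e_0^2\Phi^2+\frac{Ne_0^2}{2}\,\frac{(t+4s)B(t)-4sB(0)}{D-1},\\
\text{longitudinal }A_\mu:&\quad \frac t{\alpha_0}+\frac{e_0^2\Phi^2s}{t+s}.
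\end{aligned}
$$

The second line uses the transversality of the scalar polarization tensor. Its trace follows from $(2q+p)^2=2(q^2+s)+2[(q+p)^2+s]-t-4s$.

By stationarity, the Legendre transform with respect to $H$ requires the determinants only at the leading-order saddle point. Constant factors and powers of $t$ drop out of them in dimensional regularization. Hence, as in Ref. [11],

$$
(4\pi)^2\mu^\varepsilon V=NV_0+V_1+O(1/N),
$$

$$
V_0=\frac12s\rho_0-\frac{s^2}{2u_0}+\tau_0s+\omega_0+\ell(s),\qquad \frac{\partial V_0}{\partial s}=0, \tag{4}
$$

$$
V_1=\frac12\int_p\big[\ln K_\sigma+(D-1)\ln K_\gamma\big]+\ell(s_+)+\ell(s_-)-\ell(s). \tag{5}
$$

Here $\omega_0$ is $-m_0^4/2u_0$ plus the vacuum counterterm, and $s_\pm$ are the roots of $x^2-sx+\alpha m_\gamma^2s=0$. The remaining functions are

$$
K_\sigma=\frac1{u_0}+b(t)+\frac\rho{t+s},\qquad
K_\gamma=\frac1{a_0}+\frac{3\rho}t+\frac{3[(t+4s)b(t)-4sb(0)]}{(D-1)t}, \tag{6}
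$$

$$
\ell(s)=-\frac{e^{\gamma_E\varepsilon/2}}2\Gamma(-D/2)\,s^{D/2},\qquad
b(t)=\frac{e^{\gamma_E\varepsilon/2}\Gamma(1+\varepsilon/2)}{\varepsilon}\int_0^1\frac{dx}{[s+x(1-x)t]^{\varepsilon/2}} . \tag{7}
$$

Expanding the two logarithms in Eq. (5) generates the closed chains of scalar bubbles, joined by quartic vertices or by photons. At fixed masses, $NV_0$ contains the $N^L$ terms of every loop order $L$, and $V_1$ the $N^{L-1}$ terms.

## III. EVALUATION OF THE DIAGRAMS

### A. Renormalized leading order

At leading order, $\rho_0=\rho$, $\tau_0=\tau$, $\omega_0=\omega\equiv-m^4/2u$, and

$$
\frac1{u_0}=\frac1u-\frac1\varepsilon,\qquad \frac1{a_0}=\frac1a-\frac1\varepsilon . \tag{8}
$$

This makes $V_0$, $K_\sigma$ and $K_\gamma$ finite. Define $\ell_R(s)=\ell(s)+s^2/2\varepsilon$, which tends to $\frac14s^2(\ln s-\frac32)$ as $\varepsilon\to0$. Then

$$
V_0=\frac12s\rho-\frac{(s-m^2)^2}{2u}+\ell_R(s),\qquad s=m_T^2+u\,\ell_R'(s). \tag{9}
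$$

We take $s\ge0$ throughout. Since $s_+^2+s_-^2-s^2=-6\alpha a\rho s$, the gauge-dependent part of Eq. (5) is

$$
\ell_R(s_+)+\ell_R(s_-)-\ell_R(s)+\frac{3\alpha a}{\varepsilon}\,s\rho . \tag{10}
$$

### B. The chains at large momentum

An integration by parts in Eq. (7) gives

$$
t(t+4s)\,b'(t)=-\Big(\frac\varepsilon2t+2s\Big)b(t)+2s\,b(0).
$$

With $j=2\ell'(s)$, one has $4sb(0)=-(D-2)j$. Solving the equation at large $t$ yields

$$
b=w\Big[1+2(D-3)\frac st+2(D-3)(D-5)\frac{s^2}{t^2}+\dots\Big]+\frac jt\Big[1-\frac{4s}{Dt}+\dots\Big], \tag{11}
$$

where $w$ is the massless bubble:

$$
w=\frac c\varepsilon\,t^{-\varepsilon/2},\qquad c=\frac{e^{\gamma_E\varepsilon/2}\,\Gamma(1+\varepsilon/2)\,\Gamma(1-\varepsilon/2)^2}{\Gamma(2-\varepsilon)} .
$$

We treat the two chains together, with a label $i=\sigma,\gamma$:

$$
\begin{aligned}
&z_\sigma=u,&&\tau_\sigma=\tau,&&t_\sigma=c^{2/\varepsilon},\\
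&z_\gamma=a,&&\tau_\gamma=\tau-\Delta\,s,&&t_\gamma=\Big(\frac{3c}{D-1}\Big)^{2/\varepsilon},
\end{aligned}
\qquad \Delta=\frac1u-\frac1a . \tag{12}
$$

For each chain we introduce

$$
W=\Big(\frac t{t_i}\Big)^{-\varepsilon/2},\qquad X=\frac1{z_i}+\frac{W-1}\varepsilon,\qquad v=\frac WX . \tag{13}
$$

The function $v(t)$ is the running coupling. It obeys $v(t_i)=z_i$ and $2t\,dv/dt=-v(\varepsilon-v)$. The contribution of chain $i$ to Eq. (5) is $\frac12C_i\int dt\,t\,W\ln K_i$, with

$$
C_\sigma(\varepsilon)=\frac{\Gamma(2-\varepsilon)}{\Gamma(2-\varepsilon/2)\Gamma(1+\varepsilon/2)\Gamma(1-\varepsilon/2)^2},\qquad C_\gamma(\varepsilon)=\frac{(3-\varepsilon)^2}3\,C_\sigma(\varepsilon). \tag{14}
$$

Inserting Eq. (11) into Eq. (6) gives

$$
\begin{aligned}
K_\sigma&=X_\sigma+\frac{\rho+j+2(D-3)ws}t+\frac{2(D-3)(D-5)ws^2-4js/D-\rho s}{t^2}+\dots,\\
K_\gamma&=X_\gamma+\frac{3(\rho+j+2ws)}t+\frac{6(D-3)ws^2+12js/D}{t^2}+\dots .
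\end{aligned}
$$

The tadpole $j$ is not polynomial in $s$. It is removed by the saddle-point equation, which can be written in two ways:

$$
\rho+j+2ws=2(X_\sigma s-\tau_\sigma)=2\big[(X_\gamma-W_\gamma/3)s-\tau_\gamma\big].
$$

The second form is what decouples the two couplings: the photon chain depends on $u$ only through $\tau_\gamma$. Using $w=W_\sigma/\varepsilon=(D-1)W_\gamma/3\varepsilon$, we find $K_i/X=1+\xi_1/t+\xi_2/t^2+\dots$, with

$$
\begin{aligned}
\xi_1^\sigma&=2(1-v)s-\frac{2v\tau_\sigma}W,&
\xi_2^\sigma&=\Big[2\Big(\varepsilon+\frac1D\Big)v-\frac8D\Big]s^2+\frac{(8\tau_\sigma+\varepsilon\rho)\,vs}{DW},\\
\xi_1^\gamma&=2(3-v)s-\frac{6v\tau_\gamma}W,&
\xi_2^\gamma&=\frac{24-2(D^2+3)v}D\,s^2-\frac{12(2\tau_\gamma+\rho)\,vs}{DW}.
\end{aligned} \tag{15}
$$

The logarithmically divergent part of each integrand therefore has the form

$$
\frac{C_i}2W\Big(\xi_2-\frac{\xi_1^2}2\Big)=s^2Wf_1+s\tau_if_0+\frac{\tau_i^2}Wf_{-1}+s\rho f_\rho . \tag{16}
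$$

With $D=4-\varepsilon$ and $C_i=C_i(\varepsilon)$, the functions $f(\varepsilon,v)$ are

$$
\begin{aligned}
f_1^\sigma&=C_\sigma\Big[\Big(\varepsilon+\frac1D\Big)v-\frac4D-(1-v)^2\Big],&
f_1^\gamma&=C_\gamma\Big[\frac{12-(D^2+3)v}D-(3-v)^2\Big],\\
f_0^\sigma&=C_\sigma v\Big[2-2v+\frac4D\Big],&
f_0^\gamma&=C_\gamma v\Big[18-6v-\frac{12}D\Big],\\
f_{-1}^\sigma&=-C_\sigma v^2,&
f_{-1}^\gamma&=-9C_\gamma v^2,\\
f_\rho^\sigma&=\frac{\varepsilon C_\sigma v}{2D},&
f_\rho^\gamma&=-\frac{6C_\gamma v}D .
\end{aligned} \tag{17}
$$

Now define the subtracted integrals

$$
R_i=\frac{C_i}2\int_0^\infty dt\;t\,W\left[\ln\frac{K_i}X-\frac{\xi_1}t-\Theta(t-t_i)\,\frac{\xi_2-\xi_1^2/2}{t^2}\right], \tag{18}
$$

where $\Theta$ is the step function. Subtracting $\ln X$ and $\xi_1/t$ changes nothing, since at each loop order they are sums of pure powers of $t$.

The $R_i$ have no poles at $\varepsilon=0$. Indeed, $K_i$, $X$, $\xi_1$ and $\xi_2$ are all regular there. At a fixed loop order, on a small circle in the complex $\varepsilon$ plane, the integrand is $O(t^{-3/2})$ at large $t$ and $O(t^{-1/2})$ at small $t$. By the maximum principle the same bounds hold inside the circle, so the integral is analytic there.

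### C. Separation of the poles

Chain $i$ now equals $R_i+s^2I_1+s\tau_iI_0+\tau_i^2I_{-1}+s\rho I_\rho$, where

$$
I_k(z)=\int_{t_i}^\infty\frac{dt}t\,W^kf_k(\varepsilon,v),\qquad k=1,0,-1,\qquad z=z_i .
$$

The integral $I_\rho$ is treated like $I_0$. Because $f_k=O(v^{1-k})$, only positive powers of $W$ occur at each order in $z$, and the integrals converge for $\varepsilon>0$.

Moving the lower limit along the flow of $v$ gives

$$
\mathcal D_kI_k=2f_k(\varepsilon,z),\qquad \mathcal D_k=k\varepsilon+z(\varepsilon-z)\partial_z . \tag{19}
$$

Since $\mathcal D_kz^n=(k+n)\varepsilon z^n-nz^{n+1}$, this operator is invertible on series beginning at $z^{1-k}$. For any such series $G_k(z)$ that is independent of $\varepsilon$,

$$
P_k=2\,\mathcal D_k^{-1}G_k \tag{20}
$$

contains only negative powers of $\varepsilon$. It thus suffices to find $G_k(z)$, and a function $S_k(\varepsilon,z)$ analytic at the origin, such that

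$$
\mathcal D_kS_k=2(f_k-G_k).
$$

Then $I_k=P_k+S_k$ is the decomposition into poles and finite part.

The solutions follow from the identities

$$
\mathcal D_0F=z(\varepsilon-z)F',\qquad
\mathcal D_1\Big[\frac{\varepsilon-z}zF\Big]=(\varepsilon-z)^2F',\qquad
\mathcal D_{-1}\Big[\frac z{\varepsilon-z}F\Big]=z^2F'.
$$

For $k=0$, and likewise for $f_\rho$,

$$
G_0(z)=f_0(z,z),\qquad S_0=2\int_0^z dv\,\frac{f_0(\varepsilon,v)-G_0(v)}{v(\varepsilon-v)} . \tag{21}
$$

The numerator vanishes at $v=0$ and at $v=\varepsilon$, so $S_0$ is analytic.

For $k=1$, let $\partial_2$ denote the derivative with respect to the second argument, and set

$$
\begin{aligned}
G_1(z)&=f_1(0,0)+\int_0^z dv\,\partial_2f_1(v,v),\qquad Y=f_1(\varepsilon,\varepsilon)-G_1(\varepsilon),\\
S_1&=\frac{2Y}\varepsilon+\frac{2(\varepsilon-z)}z\int_0^z dv\,\frac{f_1(\varepsilon,v)-G_1(v)-Y}{(\varepsilon-v)^2}.
\end{aligned} \tag{22}
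$$

Here $Y$ vanishes at $\varepsilon=0$, and the numerator has a double zero at $v=\varepsilon$. So $S_1$ is analytic too.

For $k=-1$, with $n_\sigma=1$ and $n_\gamma=9$,

$$
G_{-1}(z)=-n_iz^2\,[zC_i(z)]',\qquad S_{-1}=2n_iz^2\,\frac{C_i(z)-C_i(\varepsilon)}{\varepsilon-z}, \tag{23}
$$

which is manifestly analytic.

## IV. EFFECTIVE POTENTIAL

Corrections of order $1/N$ to the bare parameters change $NV_0$ by

$$
N\Big[\tfrac12s\rho\,\delta Z_\phi-\tfrac12s^2\,\delta(1/u_0)+s\,\delta\tau_0+\delta\omega_0\Big].
$$

Inserting $\tau_\gamma=\tau-\Delta s$, we see that all poles of $V_1$ cancel if

$$
\begin{aligned}
\frac1{u_0}&=\frac1u-\frac1\varepsilon+\frac2N\big[P_1^\sigma+P_1^\gamma-\Delta P_0^\gamma+\Delta^2P_{-1}^\gamma\big],\\
\tau_0&=\tau-\frac\tau N\big[P_0^\sigma+P_0^\gamma-2\Delta P_{-1}^\gamma\big],\\
\omega_0&=\omega-\frac{\tau^2}N\big[P_{-1}^\sigma+P_{-1}^\gamma\big],\\
Z_\phi&=1-\frac2N\Big[P_\rho^\sigma+P_\rho^\gamma+\frac{3\alpha a}\varepsilon\Big].
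\end{aligned} \tag{24}
$$

All corrections are pure poles. They are also unique, because by Eq. (9) the product $s\rho$ contains $s^2\ln s$ and is therefore independent of $s^2$, $s\tau$ and $\tau^2$. Hence Eq. (24) gives the constants of minimal subtraction. The $1/N$ correction to $a_0$ is not needed, since $V_0$ does not contain the charge.

The renormalization group functions follow from $1/u_0\propto\mu^\varepsilon$ and $\tau_0\propto\mu^\varepsilon$. At leading order one has $\mu\,d\Delta/d\mu=\varepsilon\Delta$ and $(\mu\,d/d\mu-k\varepsilon)P_k=-2G_k$. Therefore

$$
\begin{aligned}
\beta_u&=-\varepsilon u+u^2-\frac{4u^2}N\big[G_1^\sigma(u)+G_1^\gamma(a)-\Delta G_0^\gamma(a)+\Delta^2G_{-1}^\gamma(a)\big],\\
\frac{d\ln\tau}{d\ln\mu}&=\varepsilon-\frac2N\big[G_0^\sigma(u)+G_0^\gamma(a)-2\Delta G_{-1}^\gamma(a)\big],\\
\eta&=\frac{d\ln Z_\phi}{d\ln\mu}=\frac4N\big[G_\rho^\sigma(u)+G_\rho^\gamma(a)\big]+\frac{6\alpha a}N .
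\end{aligned} \tag{25}
$$

What remains of the integrals $I_k$ is

$$
\Sigma_i=s^2S_1^i+s\tau_iS_0^i+\tau_i^2S_{-1}^i+s\rho\,S_\rho^i . \tag{26}
$$

The renormalized potential is then

$$
\boxed{\begin{aligned}
(4\pi)^2\mu^\varepsilon V={}&N\Big[\frac12s\rho-\frac{(s-m^2)^2}{2u}+\ell_R(s)\Big]+\ell_R(s_+)+\ell_R(s_-)-\ell_R(s)\\
&+\sum_{i=\sigma,\gamma}(R_i+\Sigma_i)+O(1/N).
\end{aligned}} \tag{27}
$$

Here $s$ solves Eq. (9), $R_i$ is given by Eq. (18), and the $S_k$ by Eqs. (17) and (21)–(23). No expansion in $\varepsilon$, $u$, $a$ or $\alpha$ has been made.

Without a source, either $\rho=0$ (symmetric phase) or $s=0$ (Higgs phase). In both cases $\{s_+,s_-\}=\{s,0\}$, so the free energy is independent of $\alpha$ to all loop orders.

### A. Four dimensions

At $\varepsilon=0$ we have $W=1$, $C_\sigma=1$, $C_\gamma=3$, $\ln t_\sigma=2$ and $\ln t_\gamma=8/3$. Set

$$
t=4s\sinh^2\frac\theta2,\qquad h=\theta\coth\frac\theta2,\qquad \lambda_i=\ln\frac{t_i}s,\qquad y_\sigma=s+u\rho,\qquad y_\gamma=m_\gamma^2 .
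$$

Equation (7) gives $b-1/\varepsilon\to(\lambda_\sigma-h)/2$, and the kernels become

$$
uK_\sigma=\frac{t+y_\sigma+u\Pi_\sigma}{t+s},\qquad aK_\gamma=\frac{t+y_\gamma+a\Pi_\gamma}t,
$$

$$
\Pi_\sigma=\tfrac12(t+s)(\lambda_\sigma-h),\qquad \Pi_\gamma=\tfrac12t(\lambda_\gamma-h)+2s(2-h).
$$

We expand in $z_i$ at fixed $s$ and $y_i$. The term of order $z_i^{L-1}$ belongs to $L$ loops. For $\Sigma_i$ this is a Taylor expansion of Eqs. (21)–(23), with $z_i\tau_i=s-z_i\rho/2-z_i\ell_R'(s)$. The expansion about tree-level masses follows by iterating Eq. (9).

For $R_i$, let f.p. denote the following finite part: integrate up to $t=\Lambda$, expand for large $\Lambda$, and keep the term that contains neither a power of $\Lambda$ nor of $\ln(\Lambda/t_i)$. All subtractions in Eq. (18) have vanishing finite part. Hence $R_i=\sum_nz_i^nT_n^i$, with

$$
T_n^i=\frac{(-1)^{n-1}C_i(0)}{2n}\;{\rm f.p.}\!\int_0^\infty dt\;t\left(\frac{\Pi_i}{t+y_i}\right)^{n},\qquad n\ge1 . \tag{28}
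$$

The term $T_0^i$ is $\frac14C_i(0)\,y^2[\ln(y/t_i)-\frac12]$ at $y=y_i$, minus its value at $\rho=0$.

Each $\Pi_i$ is linear in $t$ and in $h$. Partial fractions in $t$ therefore reduce Eq. (28) to the integrals

$$
M_k^{(r)}={\rm f.p.}\!\int dt\;t^rh^k\quad(r=0,1),\qquad H_k(y)={\rm f.p.}\!\int\frac{dt\;h^k}{t+y},\qquad k\le n,
$$

and to $y$-derivatives of $H_k$. We evaluate them in units of $s$, keeping $\lambda=\lambda_i$ and writing $y=4\sin^2(\psi/2)$.

The identities $\coth^2(\theta/2)=1+4/t$ and $\coth(\theta/2)\,dt=(t+4)\,d\theta$ show that $h^kdt$ is $\theta^k$ times a rational function of $t$, times $dt$ for even $k$ or $d\theta$ for odd $k$. After partial fractions, three kinds of terms remain.

1. The pole at $t=-y$ is integrated by expanding in $e^{-\theta}$:

$$
{\rm f.p.}\!\int\frac{\theta^kdt}{t+y}=\frac{\lambda^{k+1}}{k+1}+2\,k!\,{\rm Cl}_{k+1}(\psi)\quad(k\ge2\text{ even}),\qquad
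\int\frac{\theta^kd\theta}{t+y}=\frac{k!\,{\rm Cl}_{k+1}(\psi)}{\sin\psi}\quad(k\text{ odd}).
$$

   Here ${\rm Cl}_k(\psi)$ is $\sum_n\sin(n\psi)/n^k$ for even $k$ and $\sum_n\cos(n\psi)/n^k$ for odd $k$. For $y>4$ it is continued through ${\rm Li}_k(e^{\pm i\psi})$.

2. The poles at $t=0$ are integrable because of the factor $\theta^k$. Their expansions in $e^{-n\theta}$ have coefficients polynomial in $n$, and give zeta values.

3. The polynomial terms are elementary, with $\theta=\ln t+2/t-3/t^2+\dots$ at the upper limit. For example, $M_1^{(0)}={\rm f.p.}\,[\,th-t+\theta^2\,]=\lambda^2+2\lambda+2$.

Thus, for every $L$, the $L$-loop term is a finite combination of logarithms, zeta values and Clausen functions of weight at most $L$, with algebraic coefficients.

The following integrals complete the potential through four loops for arbitrary masses:

$$
\begin{aligned}
H_0&=\lambda-\ln y,\\
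H_1&=\tfrac12\lambda^2+2\cot(\psi/2)\,{\rm Cl}_2(\psi),\\
H_2&=\tfrac13\lambda^3+4\,{\rm Cl}_3(\psi)+\frac{16}y\big[\zeta_3-{\rm Cl}_3(\psi)\big],\\
H_3&=\tfrac14\lambda^4+\frac6y\Big[16\zeta_3-(4-y)^2\,\frac{{\rm Cl}_4(\psi)}{\sin\psi}\Big],
\end{aligned} \tag{29}
$$

| $k$ | $M_k^{(0)}$ | $M_k^{(1)}$ |
|---|---|---|
| 0 | $0$ | $0$ |
| 1 | $\lambda^2+2\lambda+2$ | $-\lambda^2+\lambda+\frac52$ |
| 2 | $\frac43\lambda^3+2\lambda^2-4+16\zeta_3$ | $5\lambda^2+4\lambda-\frac{17}2$ |
| 3 | $\frac32\lambda^4+2\lambda^3+12+96\zeta_3$ | $\frac32\lambda^4+9\lambda^3+6\lambda^2+\frac{195}4$ |

### B. Vacuum energy of the Higgs phase

At $s=0$, Eq. (9) gives $\rho=-2\tau$. Then $y_\sigma=m_L^2=-2m^2$, $y_\gamma=m_\gamma^2=-6am^2/u$ and $\Pi_i=-\frac12t\ln(t/t_i)$. The integrals (28) are generated by

$$
\int_0^\infty dt\,\frac{t^{1+n}(t/t_i)^x}{(t+y)^n}=-\frac{y^2}{\Gamma(n)}\Big(\frac y{t_i}\Big)^x\frac{\Gamma(n+2+x)}{\Gamma(3+x)}\,\frac\pi{\sin\pi x},
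$$

understood by analytic continuation. Taking the finite part amounts to dropping the pole at $x=0$.

Only $\tau^2S_{-1}$ survives in Eq. (26). The vacuum energy is therefore $(4\pi)^2V=-Nm^4/2u+\sum_{L\ge1}E_L+O(1/N)$, with

$$
E_L=\sum_{i=\sigma,\gamma}z_i^{L-1}y_i^2\Big[C_i(0)\,e_L\Big(\ln\frac{y_i}{t_i}\Big)-\frac12C_{i,L}\Big], \tag{30}
$$

$$
e_L(l)=\frac1{2^L}\,[x^{L-1}]\left\{e^{lx}\,\frac{\Gamma(L+1+x)}{\Gamma(3+x)}\,\frac\pi{\sin\pi x}\right\}.
$$

Here $[x^n]$ extracts a Laurent coefficient, and $C_{i,L}$ is the coefficient of $\varepsilon^L$ in Eq. (14). These coefficients follow from

$$
C_\sigma=1-\frac\varepsilon2-\frac{\varepsilon^2}4+\Big(\frac{\zeta_3}4-\frac18\Big)\varepsilon^3+\Big(\frac{\pi^4}{480}-\frac{\zeta_3}8-\frac1{16}\Big)\varepsilon^4+\dots .
$$

In particular, the four-loop term is

$$
\begin{aligned}
E_4={}&u^3m_L^4\Big[e_4(\ln m_L^2-2)+\frac1{32}+\frac{\zeta_3}{16}-\frac{\pi^4}{960}\Big]\\
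&+a^3m_\gamma^4\Big[3e_4\Big(\ln m_\gamma^2-\frac83\Big)+\frac1{96}+\frac{7\zeta_3}{16}-\frac{\pi^4}{320}\Big],
\end{aligned} \tag{31}
$$

$$
e_4(l)=\frac1{96}\Big[3l^4+7l^3+(3+6\pi^2)l^2+7\pi^2l+\pi^2+\frac{7\pi^4}5\Big].
$$

### C. Charged fixed point

The charged fixed point is $u=a=\varepsilon+O(1/N)$, where $X=W/\varepsilon$ and $\Delta=0$ at leading order. Equation (25) gives

$$
\frac1\nu=D-2+\frac2N\big[G_0^\sigma(\varepsilon)+G_0^\gamma(\varepsilon)\big]. \tag{32}
$$

We use the standard scaling form of the zero-source free energy: $F_\pm|\tau|^{D\nu}$ for $\tau\gtrless0$, plus a background analytic in $\tau$ and corrections to scaling. The specific-heat amplitude ratio is $A_+/A_-=F_+/F_-$.

Consider first $3<D<4$, so that $Q=D/(D-2)$ lies between 2 and 3. In the symmetric phase, $V_0=\tau s+\ell(s)+\omega$ with $\tau=-\ell'(s)$. To leading order this gives

$$
F_+=N\,\frac{D-2}D\left[\frac{2e^{-\gamma_E\varepsilon/2}}{|\Gamma(1-D/2)|}\right]^{Q-1}. \tag{33}
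$$

In the Higgs phase, $V_0=\omega$ is analytic in $\tau$, and the singular part comes from $V_1$. There

$$
\frac{K_\sigma}{X_\sigma}=1+\frac{2|\tau|}{wt},\qquad \frac{K_\gamma}{X_\gamma}=1+(D-1)\frac{2|\tau|}{wt}. \tag{34}
$$

Both $\Sigma_i$ and the removal of the step function in Eq. (18) contribute only multiples of $\tau^2$. The remaining integral is

$$
\int_0^\infty dx\,x^{Q-1}\Big[\ln\Big(1+\frac1x\Big)-\frac1x+\frac1{2x^2}\Big]=\frac\pi{Q\sin\pi Q},
$$

and we obtain

$$
F_-=\big[1+(D-1)^{Q+1}\big]\,\frac{\pi e^{\gamma_E\varepsilon/2}}{D\,\Gamma(D/2)\sin\pi Q}\Big(\frac{2\varepsilon}c\Big)^Q .
$$

To leading order in $N$, the ratio is therefore

$$
\frac{A_+}{A_-}=\frac{N\sin\pi Q}\pi\;\frac{\Gamma(2-D/2)\,\Gamma(D/2)}{1+(D-1)^{Q+1}}\left[\frac{\Gamma(D/2)^2}{\Gamma(D-1)}\right]^Q,\qquad 3<D<4 . \tag{35}
$$

It tends to $N/112$ as $D\to4$.

At $D=3$ the amplitude $F_-$ has a pole, because $|\tau|^Q$ becomes degenerate with the background term $c_3\tau^3$. As in the neutral theory [15], this case must be treated separately. Take $u$ and $a$ below 1, so that Eq. (18) converges, and let $\tau\to0$.

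The cubic terms of the logarithms of Eq. (34) behave as $dt/t$ between $t\sim\tau^2$ and the fixed scale at which $v$ leaves the fixed point. They carry the weight $1+2\cdot2^3=17$. With $c=e^{\gamma_E/2}\pi^{3/2}/2$, the Higgs-phase $V_1$ thus contains

$$
\frac{e^{\gamma_E/2}}{\sqrt\pi}\,\frac{17}3\Big(\frac{2|\tau|}c\Big)^3(-2\ln|\tau|)=-\frac{2176\,e^{-\gamma_E}}{3\pi^5}\,|\tau|^3\ln|\tau| .
$$

Equation (32) gives $3\nu=3-288/(\pi^2N)$. Matching the logarithm to the expansion of $F_-|\tau|^{3\nu}$ yields

$$
F_-=\frac{68\,e^{-\gamma_E}}{27\pi^3}\,N .
$$

The Higgs phase has no cubic term of order $N$, so $c_3=F_-$ at that order. In the symmetric phase, Eq. (33) now gives the sum $F_++c_3=Ne^{-\gamma_E}/3\pi$. Hence

$$
\boxed{\;\lim_{N\to\infty}\frac{A_+}{A_-}=\frac{9\pi^2}{68}-1\approx0.306\qquad(D=3).\;} \tag{36}
$$

### D. The $\phi^4$ limit and other checks

Omitting the photon chain and the gauge term from Eq. (27) gives the all-loop result for the neutral theory. The argument leading to Eq. (36) then reproduces the value $\pi^2/4-1$ of Ref. [15]. The analogue of Eq. (35) tends to the familiar $N/4$ as $D\to4$.

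At two loops, Eq. (30) gives, with $l_L=\ln m_L^2$ and $l_\gamma=\ln m_\gamma^2$,

$$
E_2=u\,m_L^4\Big(\frac{l_L^2}8-\frac{l_L}2+\frac58+\frac{\pi^2}{24}\Big)+3a\,m_\gamma^4\Big(\frac{l_\gamma^2}8-\frac{2l_\gamma}3+\frac{19}{24}+\frac{\pi^2}{24}\Big).
$$

These are the terms linear in $N$ of the two-loop potential of Ref. [6] at $m_T=0$. For general $s$, the order-$u$ term of $R_\sigma+\Sigma_\sigma$ is

$$
\frac u4\big[s^2(\ln s-1)^2-(y_\sigma-s)\,I(s,s,y_\sigma)\big],
$$

where $I$ is the subtracted sunset integral of Ref. [5]. This is the known scalar two-loop term.

Expanding Eq. (25), we find

$$
\begin{aligned}
\beta_u=-\varepsilon u+u^2+\frac1N\Big[&\,8u^2-36ua+108a^2-9u^3+24u^2a+213ua^2-252a^3\\
&+\frac{33}8u^4-\frac{387}8u^2a^2+\frac54ua^3+63a^4+\dots\Big].
\end{aligned}
$$

In the normalization of Ref. [4], $N=2n$, $u=n\lambda$ and $a=ne^2/3$, and the flow has the opposite sign. All eleven coefficients in the bracket then agree with Eqs. (9)–(11) of that paper.

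Finally, in $D=3$ and the Landau gauge, Eqs. (25) and (32) give $\eta=-40/(\pi^2N)$ and $\nu=1-96/(\pi^2N)$, as found in Ref. [7].

#### Remark

At $\varepsilon=0$, Eq. (27) is a formal series in $u$ and $a$, because $X$ vanishes at the Landau pole. For $0<\varepsilon<2$ and $0<u,a<\varepsilon$, the functions $X$ and $K_i$ are positive and Eq. (18) converges as it stands. For $\varepsilon<1$ it also converges at the fixed point. At fixed $\varepsilon$, the subtracted terms $\ln X$ and $\xi_1/t$ are at most linear in $s$ and $\tau$. They affect only the critical temperature and the analytic background, and so do not enter Eqs. (35) and (36).

## V. CONCLUSION

We have obtained the two highest powers of $N$ in the minimally subtracted potential of scalar QED at every loop order, for any $\varepsilon$ and any covariant gauge. In the Landau gauge, the terms with $L\ge4$ can be added directly to the three-loop potential of Ref. [1]. The first missing contribution is then the $N^2$ part of the four-loop term. The same calculation gives the quartic beta function at order $1/N$ as a function of both couplings, and the large-$N$ specific-heat ratio at the charged fixed point.

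The powers $N^{L-2}$ and below have not been calculated, so the results do not decide the nature of the superconducting transition at $N=2$. We have also not compared our finite three-loop terms with the general formula of Ref. [1]. The next power of $N$ requires the two-loop diagrams built from the propagators $1/K_\sigma$ and $1/K_\gamma$.

## REFERENCES

[1] S. P. Martin, Phys. Rev. D **96**, 096005 (2017).

[2] S. P. Martin and H. H. Patel, Phys. Rev. D **98**, 076008 (2018).

[3] A. Ekstedt, P. Schicho, and T. V. I. Tenkanen, Phys. Rev. D **110**, 096006 (2024).

[4] B. Ihrig, N. Zerf, P. Marquard, I. F. Herbut, and M. M. Scherer, Phys. Rev. B **100**, 134507 (2019); arXiv:1907.08140.

[5] C. Ford, I. Jack, and D. R. T. Jones, Nucl. Phys. B **387**, 373 (1992).

[6] H. Kleinert and B. Van den Bossche, *Two-Loop Effective Potential of O(N)-Symmetric Scalar QED in 4−ε Dimensions*, cond-mat/0104102.

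[7] B. I. Halperin, T. C. Lubensky, and S.-K. Ma, Phys. Rev. Lett. **32**, 292 (1974).

[8] S. Coleman, R. Jackiw, and H. D. Politzer, Phys. Rev. D **10**, 2491 (1974).

[9] R. G. Root, Phys. Rev. D **10**, 3322 (1974).

[10] G. Fejős, A. Patkós, and Zs. Szép, arXiv:0902.0473.

[11] M. Carena and C. E. M. Wagner, *On the Finite Temperature Effective Potential in Scalar QED with N Flavors*, hep-ph/9209233. For earlier large-$N$ work on gauge theories see J. S. Kang, Phys. Rev. D **14**, 1587 (1976).

[12] V. Jain, *The 3d effective field theory of the high temperature abelian Higgs model*, hep-ph/9209227.

[13] A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. **95**, 277 (1984). For a review see J. A. Gracey, arXiv:1812.05368.

[14] M. Mariño and T. Reis, *A new renormalon in two dimensions*, arXiv:1912.06228.

[15] R. Abe and S. Hikami, Prog. Theor. Phys. **54**, 1693 (1975); **57**, 1197 (1977). See also A. Pelissetto and E. Vicari, Phys. Rep. **368**, 549 (2002).
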